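\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\cD}{\mathcal D}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\hG}{\widehat\Gamma}

\begin{document}

\title{The arithmetic groups with free algebras of Hilbert modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the subgroups of $O^+(2,2)$ that are commensurable with the Hilbert modular group of a real quadratic field and have a free algebra of modular forms. The groups need not be maximal, and odd weights are allowed. They are exactly the groups obtained from 36 explicit ones by extracting square roots of generators. Ten fields and 18 triples of weights occur. In even weight there are exactly 26 conjugacy classes.
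\end{abstract}

\section*{Introduction}

Let $\mathcal K=\Q(\sqrt d)$, with $d>1$ square-free, have ring of integers $\mathcal O$ and discriminant $D$. For an ideal $\mathfrak a$, the form $q=uv+\mathrm{Nm}(\nu)/\mathrm{Nm}(\mathfrak a)$ makes $L=U\oplus\mathfrak a$ an even lattice of signature $(2,2)$, which depends only on the genus of $\mathfrak a$. Let $L_D^\pm$ be $U\oplus\mathcal O$ with the form $uv\pm\mathrm{Nm}(\nu)$, and put $G_D^\pm=O^+(L_D^\pm)$. We drop the sign when the two lattices are isometric. The classical Hilbert modular group belongs to $L_D^+$. Let $\cD\cong\mathbb H\times\mathbb H$ be the domain of type IV of $L$, and $\cD^\bullet$ its affine cone.

\begin{definition}
A Hilbert group is a subgroup $\Gamma\subset O^+(L\otimes\mathbb R)$ commensurable with $O^+(L)$. Its algebra is $A(\Gamma)=\bigoplus_{k\ge0}A_k$, where $A_k$ consists of the $\Gamma$-invariant holomorphic functions on $\cD^\bullet$ that are homogeneous of degree $-k$. We call $\Gamma$ free with weights $(k_1,k_2,k_3)$ if $A(\Gamma)$ is a polynomial ring on generators of these weights.
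\end{definition}

A reflection of $\Gamma$ means a reflection in a vector of negative length, and $\Gamma^r$ is the subgroup generated by the reflections. If $\Gamma$ is free, the mirrors of a conjugacy class $C$ of reflections have an irreducible equation $f_C\in A(\Gamma)$, which vanishes on them to order two. If $f_C$ has even weight, then $\sqrt{f_C}$ is a modular form with a character of order two. Denote the kernel of this character by $\Gamma_C$.

\begin{definition}
If $f_C$ has even weight and can be taken as one of the three generators, we say that $\Gamma_C$ is obtained from $\Gamma$ by an extraction.
\end{definition}

Put $\bar L_p=L/(L\cap pL^\vee)$. For a finite reflection group $W\subset O(\bar L_p)$, let $G[W]_p$ be generated by the reflections of $G$ whose reductions lie in $W$. Several such conditions can be imposed at once. When $p=3\nmid D$, the roots of $A_4$ and $D_4$ and the long roots of $B_3$ and $B_4$ are taken with $q\equiv-1\pmod 3$. For $n=2,3$, let $G_{5,n}$ be generated by $-1$, the group $\Gamma_0(n)$ of $\Q(\sqrt5)$, its Fricke involution and the interchange of the variables. The five groups denoted by $Q$ below are constructed in lemmas \ref{q5}--\ref{q24}.

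\begin{theorem}\label{main}
A Hilbert group is free if and only if it is conjugate to a group obtained by a sequence of extractions, possibly empty, from one of the following 36 groups.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|l|}
\hline
weights & groups\\
\hline
$2,6,10$ & $G_5$\\
$2,4,6$ & $G_{5,2}$, \ $G_8$, \ $G_{12}^+$, \ $G_{12}^-$\\
$2,2,4$ & $G_8[A_1]_2$, \ $G_{12}^+[A_1]_2$, \ $G_{12}^+[B_2A_1]_3$, \ $G_{24}^-$\\
$2,2,2$ & $G_5[B_3A_1]_3$, \ $G_5[A_1^3]_5$, \ $G_{13}[D_4]_3$, \ $G_{21}^+[A_1^3]_3$, \ $G_{60}^-$\\
$1,3,4$ & $G_{5,3}^r$, \ $(G_{21}^-)^r$\\
$1,2,5$ & $G_5[A_4]_3$, \ $G_5[I_2(5)]_5$\\
$1,2,3$ & $G_5[A_2A_1]_2$, \ $G_5[A_2]_5$, \ $G_{12}^+[A_2]_3$, \ $(G_{28}^-)^r$, \ $Q_8$, \ $Q_8'$, \ $Q_{12}$\\
$1,1,2$ & $G_5[A_3]_2[A_4]_3$, \ $G_5[A_3]_2[I_2(5)]_5$, \ $G_8[A_4]_3$, \ $G_{12}^+[A_1]_2[A_2]_3$,\\
 & $G_{24}^-[A_2]_3$, \ $G_{28}^-[A_1]_2$, \ $G_{28}^-[B_4]_3$, \ $(G_{33}^-)^r$, \ $(G_{69}^-)^r$, \ $Q_5$, \ $Q_{24}$\\
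\hline
\end{tabular}
\end{center}
\end{theorem}

An extraction halves one weight, so a sequence has at most four steps.

\begin{theorem}\label{cor}
a) A free Hilbert group exists exactly for
$$d=2,\ 3,\ 5,\ 6,\ 7,\ 13,\ 15,\ 21,\ 33,\ 69.$$
b) Exactly 18 triples of weights occur: the eight in the table, and
\begin{gather*}
(2,5,6),\ (2,2,6),\ (1,4,6),\ (2,3,4),\ (2,2,3),\\
(1,2,4),\ (1,2,2),\ (1,1,4),\ (1,1,3),\ (1,1,1).
\end{gather*}
c) There are exactly 26 conjugacy classes of free Hilbert groups containing $-1$, that is, with even weights. For $d=2,3,5,6,13,15,21$ their numbers are $5,10,5,3,1,1,1$.
\end{theorem}

Stuken \cite{st1} studied one group $O^+(L)$ for each field and arrived at $d=2,3,5$. In \cite{st2} she treated the subgroups of that group which contain $-1$, and obtained the necessary condition $d\in\{2,3,5,6,13,21\}$. The role of the sign of $L$ is discussed in the conclusion. In signature $(2,n)$ with $n\ge3$, Wang \cite{wa} classified the free groups containing the discriminant kernel of a lattice that splits $2U$, and Li and Wang \cite{lw} proved finiteness for arbitrary groups.

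We start, as in \cite{st1}, by comparing the weight of the Jacobian with the volume of the mirrors. We also use the integrality of volumes, and this places every free group in one of a few explicit groups. Serre's congruence subgroup theorem then controls their subgroups. Freeness is proved mostly by a weighted version of the Kobayashi--Ochiai criterion, which needs no construction of modular forms.

\section*{Mirrors}

The algebra $A(\Gamma)$ is normal, and $\operatorname{Proj}A(\Gamma)$ is the Baily--Borel compactification. Define $P(\Gamma)$ by $\sum\dim A_kt^k\sim P(\Gamma)^{-1}(1-t)^{-3}$ as $t\to1$. Then $P(G)=[G:\Gamma]P(\Gamma)$ for $\Gamma\subset G$.

Let $\lambda$ be the class of the bundle of weight one. The volume of a $\Gamma$-invariant curve $Z$ is $\vol Z=(\lambda\cdot Z)/\lambda^2$, computed for any neat subgroup. The divisor of a form of weight $k$ has volume $k$; this is Bruinier's formula \cite{bru}. Let $K(\Gamma)$ be the volume of the union of all mirrors of $\Gamma$. If $\Gamma\subset G$, a class of reflections of $G$ keeps in $\Gamma$ a fraction of its volume, equal to the proportion of $G/\Gamma$ fixed by one of its members (compare \cite{lw}).

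\begin{lemma}\label{nec}
Let $\Gamma$ be free with weights $(k_1,k_2,k_3)$.\\
a) $\Gamma=\Gamma^r$, $P(\Gamma)=k_1k_2k_3$ and $K(\Gamma)=k_1+k_2+k_3+2\ge5$.\\
b) An invariant curve has volume in $\frac12\Z$, and in $\Z$ if it contains no mirror.\\
c) If $\Gamma\subset H$, the divisor class group of $A(H)$ is torsion.\\
d) Three classes of mirrors can meet only at a cusp. A point where only one generator is nonzero is not a cusp if that generator has weight $>2$.
\end{lemma}
\begin{proof}
Part a) is well known \cite{ai,wa}. The complement of a set of codimension two in $\C^3$ is simply connected, so $\Gamma=\Gamma^r$. The Jacobian has weight $k_1+k_2+k_3+2$ and vanishes simply on the mirrors and nowhere else. Part b) holds because $A(\Gamma)$ is factorial, and c) follows by taking norms. For d), the reflections fixing a point of $\cD$ generate a dihedral group, so they form at most two classes. At a cusp there are nonvanishing forms of every large even weight.
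\end{proof}

We use two more standard facts. A finite graded normal extension of $A(\Gamma)$, ramified only over mirrors and with index at most two, is the algebra of a subgroup, because $\cD$ is simply connected. The hypersurface $uv=g_1^{m_1}\cdots g_s^{m_s}$, where the $g_i$ are distinct primes in the other variables, has class group
\begin{equation}\label{cl}
\Z^s/\Z(m_1,\dots,m_s).
\end{equation}

Call a free group \emph{saturated} if it contains every reflection that normalizes it.

\begin{lemma}\label{sat}
a) Extractions preserve freeness.\\
b) If a reflection $r\notin\Gamma$ normalizes a free group $\Gamma$, then $\langle\Gamma,r\rangle$ is free and $\Gamma$ is obtained from it by an extraction.\\
c) If a saturated group $\Gamma$ is subnormal in $H$, then $\Gamma=H^r$.
\end{lemma}
\begin{proof}
a) The ring $A(\Gamma)[\sqrt{f_C}]$ is polynomial, hence normal, so it equals $A(\Gamma_C)$.

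b) Choose generators that are eigenvectors of $r$. As $r$ fixes a divisor in $\C^3$, exactly one of them changes sign. Its square is the equation of the class of $r$.

c) If $\Gamma=H_i^r$ and $H_i$ is normal in $H_{i+1}$, then $H_{i+1}$ normalizes $\Gamma$, so $\Gamma=H_{i+1}^r$.
\end{proof}

\section*{Estimation of volumes}

Put $V=L\otimes\Q$ and $\zeta=\zeta_{\mathcal K}(-1)$, and let $t$ be the number of primes dividing $D$.

\begin{lemma}\label{amb}
A free group is conjugate to a subgroup of the stabilizer $G\subset O^+(V)$ of an Eichler order in $M_2(\mathcal K)$ of level $n\mathcal O$, where $n$ is square-free and prime to $D$. If $n=1$, then $G=O^+(U\oplus\mathfrak a)$. In general
$$P(G)=2^{t+1}\zeta^{-1}\prod_{p\mid n}c_p^{-1},$$
where $c_p=(p^2+1)/2$ for inert $p$ and $c_p=(p+1)^2/2$ for split $p$.
\end{lemma}
\begin{proof}
A reflection commensurating $O^+(L)$ is a real multiple of a rational matrix and has trace $2$, so it is rational. Hence $\Gamma\subset O^+(V)$. The group $O^+(V)/\pm1$ is generated by the Galois conjugation and the classes in $PGL_2(\mathcal K)$ of matrices with positive rational determinant.

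For each $p$, the group $\Gamma$ fixes a point of the Bruhat--Tits tree, or of the product of two trees if $p$ splits. At a ramified prime no edge is inverted, so we can take a vertex. At a split prime the reflections interchange the trees, so we can take two vertices or two midpoints of edges. These points define the order.

Let $\Sigma$ be its group of elements of determinant one. By Siegel's volume formula, $P(\Sigma/\pm1)^{-1}=\zeta\prod_{\mathfrak p\mid n}(\mathrm{Nm}\,\mathfrak p+1)$. The Hurwitz--Maass and Atkin--Lehner elements realize all square-free divisors of $nD$ as determinants, and $d$ is a square in $\mathcal K$. Counting also $-1$ and the conjugation, we get $[G:\Sigma/\pm1]=2^{t+1}\prod_{p\mid n}2$.
\end{proof}

Let $T_N$ be the union of the curves $x^\perp$ with $x\in L^\vee$ and $q(x)=-N/D$, and let $F_N$ be the part with $x$ primitive. For $p\mid D$, put $\eta_p(N)=1$ if the summand $\mathfrak a$ of $L$ represents $-N/D$ over $\Q_p$, and $\eta_p(N)=-1$ otherwise. For $L_D^\pm$ this is the Hilbert symbol $(\pm N,D)_p$. If some $\eta_p(N)=-1$, then $T_N$ misses the cusps. The volumes of the curves $T_N$ are known \cite[Ch.~V, \S5]{vdg} (see also \cite{buck}). In our normalization,
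\begin{equation}\label{vol}
\vol T_N=\frac{N}{12\zeta}\prod_{p\mid D}\bigl(1+\eta_p(N)|N|_p\bigr)\sum_{a\mid N}\frac{\chi_D(a)}{a}.
\end{equation}
The reflection in a primitive $x$ is $y\mapsto y+(y,x)\frac DNx$, and we say that it has \emph{type} $N$. It preserves $L$ exactly when $N\mid D$. In that case $F_N=T_N$ if $4\nmid N$, and $F_N=T_N-T_{N/4}$ otherwise.

\begin{lemma}\label{list}
If $G$ contains a free group, it occurs in the following table. A star marks the types with $3\mid(N,D)$ and $\eta_3(N)=-1$.
\begin{center}\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|l|l||c|c|l|l|}
\hline
$G$ & $P$ & types & volumes & $G$ & $P$ & types & volumes\\
\hline
$G_5$ &120& $1,5$ & $5,15$ & $G_{21}^+$ &24& $1,7,21^*$ & $1,4,3$\\
$G_{5,2}$ &48& $1,5,10$ & $3,9,2$ & $G_{21}^-$ &24& $3,21$ & $2,8$\\
$G_{5,3}$ &24& $1,5,15$ & $2,6,2$ & $G_{24}^-$ &16& $2,6,8,12^*,24$ & $1,2,2,1,4$\\
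$G_8$ &48& $1,2,4,8$ & $2,3,3,6$ & $G_{28}^-$ &12& $7,14,28$ & $2,3,3$\\
$G_{12}^+$ &48& $1,4,6,12^*$ & $2,3,6,3$ & $G_{33}^-$ &8& $11,33$ & $2,4$\\
$G_{12}^-$ &48& $2,3,6^*,12$ & $3,4,1,6$ & $G_{60}^-$ &8& $6,15,20,30^*,60$ & $1,2,1,1,3$\\
$G_{13}$ &24& $1,13$ & $1,7$ & $G_{69}^-$ &4& $23,69$ & $2,4$\\
\hline
\end{tabular}
\end{center}
\end{lemma}
\begin{proof}
Let $\Gamma\subset G$ be free. Either $-1\in\Gamma$ and the weights are even, or $[G:\Gamma]$ is even. So $P(G)$ is an even integer, and $\zeta\le2^t$. The inequality $\zeta_{\mathcal K}(2)>\pi^4/90$ gives $\zeta>D^{3/2}/360$. Hence $t\le3$, and $D\le80,127,202$ for $t=1,2,3$. Siegel's formula $60\zeta=\sum_x\sigma_1\bigl((D-x^2)/4\bigr)$ gives $\zeta=\frac1{30},\frac1{12}$ for $D=5,8$, and the following values.
\begin{center}\small
\begin{tabular}{|c|cccccccccccc|}
\hline
$D$&12&13&17&21&24&28&29&33&37&40&41&44\\
$6\zeta$&1&1&2&2&3&4&3&6&5&7&8&7\\
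\hline
$D$&53&56&57&60&61&65&69&73&76&77&85&88\\
$6\zeta$&7&10&14&12&11&16&12&22&19&12&18&23\\
\hline
$D$&92&93&104&105&120&124&140&156&165&168&&\\
$6\zeta$&20&18&25&36&34&40&38&52&44&54&&\\
\hline
\end{tabular}
\end{center}
So $P(G)$ is an even integer only for $D=5,8,12,13,17,21,24,28,29,33,60,69,77$ with $n=1$, and for $D=5$ with $n=2,3$. For $n=1$ the volumes come from (\ref{vol}). For $n=2,3$, a reflection of $G_5$ fixes $n+1$ of the $n^2+1$ edges at the vertex. The reflections that invert one of these edges have type $5n$, and $\vol T_{5n}=10(n-1)$. This gives the table.

By lemma \ref{nec}b) we discard $L_{28}^+$, where $\vol F_2=\frac34$, and $L_{77}^-$, where $\vol F_7=\frac23$. We also discard $L_D^+$ for $D=24,29,33,60,69,77$, where $\vol F_1=\frac23,\frac13,\frac13,\frac13,\frac16,\frac16$. For $D=60$ there are two further genera, with $(\eta_2(1),\eta_3(1),\eta_5(1))=(-,+,-)$ and $(+,-,-)$. In the first, $\vol F_3=\frac23$.

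Two cases remain, and both use the following remark. Suppose $\Gamma$ has weights $(1,1,1)$ and is normal in $G$, with $G/\pm\Gamma$ of even order. An involution of $\mathbb P^2$ fixes a line, so $G$ has a reflection outside $\Gamma$.

For $D=17$ we have $K(G)=5$ and $P(G)=12$. Thus $\Gamma=G^r$ has weights $(1,1,1)$, contrary to the remark.

For the genus $(+,-,-)$ we have $K(G)=6$ and $P(G)=8$. The curves $F_2,F_{12},F_{30}$ have volume $\frac12$, so they are mirrors of $\Gamma$ with equations of weight one. Since $F_{12}$ misses the cusps, these equations are independent by lemma \ref{nec}d). So they generate $A(\Gamma)$, and $G$ normalizes $\Gamma$. The remark and lemma \ref{sat}b) give a free subgroup of $G$ with weights $(1,1,2)$. But we have just seen that every free subgroup of $G$ has weights $(1,1,1)$.
\end{proof}

In particular $P(\Gamma)\le120$ for every free group. By lemma \ref{sat}, theorem \ref{main} will follow once we show that the 36 groups are free and include all saturated groups.

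\section*{Reductions}

Let $G$ be a group of lemma \ref{list}. For $\Gamma\subset G$ and $p\nmid n$, let $\Gamma(p)$ be the image in $O(\bar L_p)$. A reflection of type $N\mid D$ acts trivially on $\bar L_p$ exactly when $p\mid D/N$. We recall the finite groups that occur.
\begin{itemize}
\item For $p=2\mid D$ we get $S_3$, which permutes the three neighbours of the vertex.
\item For odd $p\mid D$ the space $\bar L_p$ is ternary, and the neighbours are its isotropic lines. A nontrivial reflection fixes a neighbour exactly when $\eta_p(N)=1$. For $p=3$ the group is $W(B_3)$, and the starred types give the short roots. For $G_5$ and $p=5$, type $5$ gives the 15 reflections of $W(H_3)$.
\item For inert $p=2$ we get $S_5$, and reflections are transpositions. For inert $p=3$ we get $\{\pm1\}\times S_6$, where the two classes of reflections project to the transpositions and the triple transpositions.
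\item For split $p=2$ the reflections generate $S_3\times S_3$. For split $p=3$ the group is $W(F_4)$.
\end{itemize}
By strong approximation, the volume of each type is spread evenly over the corresponding class of reflections of the finite group, independently at different primes. All values of $K$ below are computed in this way. Passing to a neighbour at a ramified prime $p$ multiplies the types by $p$, up to squares.

By Serre's theorem \cite{se}, the profinite completion of $\Sigma$ is the product of its local completions $\Sigma_p$. So the $\Sigma_p$ are commuting normal subgroups of the completion $\widehat G$, and the quotient by their product is a 2-group.

For $G_{5,2}$, the group $\Sigma_2$ has a normal pro-2 subgroup with quotient $\F_4^*$. This gives a map $G_{5,2}\to S_3$, which we also call the reduction modulo $2$. Types $1$ and $5$ go to transpositions, and type $10$ goes to the identity.

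For an edge at an odd nonsplit prime $p$ with residue field $\F$, let $I_p$ be the pro-$p$ Iwahori subgroup. Its Frattini quotient is $\F^2$, with coordinates given by the reductions at the two ends.

From now on $\Gamma\subset G$ is free and $\hG$ is the closure of $\pm\Gamma$ in $\widehat G$. The index of $\hG$ divides $P(G)/2$, so it divides $60$ or $24$.

\begin{lemma}\label{large}
Let $p\nmid n$, and let $p\ge5$ or $p$ be inert. Then $\Sigma_p\subset\hG$, unless $(D,p)$ is $(5,2)$, $(5,3)$, $(5,5)$ or $(8,3)$ and $\Gamma(p)$ does not contain the image of $\Sigma_p$.
\end{lemma}
\begin{proof}
The index of $T=\hG\cap\Sigma_p$ in $\Sigma_p$ divides $P(G)/2$. Let $\bar T$ be the image of $T$ in $\Omega=\prod_{\mathfrak p\mid p}PSL_2(\mathcal O/\mathfrak p)$. If $\bar T=\Omega$, then $T=\Sigma_p$. Indeed, $\Sigma_p$ is perfect, and its noncentral abelian chief factors have order divisible by $16$ (for $p=2$) or by $p^3$.

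Let $p$ split. A reflection of $\Gamma$ interchanges the two projections of $\bar T$, so they have the same index $j$, and $j^2\mid P(G)/2$. Thus $j=1$. A diagonal subgroup has index at least $60$, which would force $p=D=5$. So $\bar T=\Omega$.

For nonsplit $p$, Dickson's list shows that a proper subgroup of admissible index exists only for the residue fields $\F_4$ and $\F_9$, and for $\F_5$ when $D=5$. The field $\F_9$ occurs only for $D=5,8$. If $p=2$ and $D\ne5$, the index is prime to $5$, so the group $\Gamma(2)$, being generated by transpositions, is $S_5$.

Finally let $\Gamma(p)\supset\Omega$ and $\bar T\ne\Omega$. Then $\bar T=1$, so $G=G_5$ and $\Omega=\Alt_5$ is simply transitive on $G/\pm\Gamma$. Since $\Gamma$ induces all inner automorphisms of $\Omega$, the centralizer of $\Omega$ in the permutation group is a second simply transitive $\Alt_5$. One of the two is the image of $\Sigma_2$, on which each reflection acts as a transposition. So each reflection fixes at most $6$ of the $60$ cosets, and $K(\Gamma)\le2$, a contradiction.
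\end{proof}

We call $p$ \emph{exceptional} for $\Gamma$ if it falls under the exception in this lemma. We also note:
\begin{equation}\label{27}
\begin{gathered}
\text{if $3\mid D$ and $\Gamma(3)\supset\Alt_4$, then $\hG$ contains}\\
\text{the pro-3 part of the kernel of reduction of $\Sigma_3$.}
\end{gathered}
\end{equation}
This holds because the chief factors of that group under $\hG$ have order $27$.

\section*{A criterion for freeness}

For a Hilbert group $H$, consider the roots of unity $\xi$ such that $g\omega=\xi\omega$, where $g\in H$ and $\omega$ lies in $\cD^\bullet$ or is a rational isotropic vector. Let $m(H)$ be the least common multiple of their orders. If $H$ is free, each such order divides one of the weights.

\begin{lemma}\label{crit}
Put $e=2$ if $-1\in H$. Otherwise put $e=1$ and assume that $-r\notin H$ for all reflections $r$. Then $H$ is free with weights\\
a) $(e,e,e)$, if $m(H)\mid e$ and $K(H)=2+3e$;\\
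b) $(e,e,2e)$, if $m(H)\mid 2e$ and $K(H)=2+4e$;\\
c) $(e,2e,3e)$, if $m(H)\mid 6e$, $K(H)=2+6e$ and $P(H)\le6e^3$.
\end{lemma}
\begin{proof}
On $X=\operatorname{Proj}A(H)$ the class $\mu=e\lambda$ is an integral Weil divisor, with $A_{ek}=H^0(X,k\mu)$ and $\mu^2=e^3/P(H)$. By the ramification formula, the canonical class $\kappa$ satisfies $\kappa\cdot\lambda=(2-K(H))\lambda^2$. Put $h=\mu,2\mu,6\mu$ in the three cases. Then $h$ is an ample Cartier divisor, and $h\cdot(\kappa+h)$ equals $-2h^2$, $-h^2$, $0$.

By Fujita's theorem \cite{fu}, a polarized normal surface has sectional genus $\ge0$, and in genus $0$ the divisor $h$ embeds it as a surface of minimal degree. So in case a) $X$ is the plane. In case b) it is a quadric, which is a cone because $h=2\mu$.

In case c) let $Y$ be a resolution of $X$. It has irregularity $0$, as all Hilbert modular surfaces do. Kawamata--Viehweg vanishing gives $h^0(\kappa_Y+h)=\chi(\mathcal O_Y)>0$, so $\kappa+h\sim0$. Thus $X$ is a Gorenstein del Pezzo surface of degree $\ge6$, and not an elliptic cone. By \cite{hw} it is the plane, a quadric, or the anticanonical model of a plane blown up at most three times. In the first two cases $\kappa$ is not divisible by $6$. In the last case $X$ contains a line, whose degree with respect to $\mu$ is $\frac16$. The singularities form a subdiagram of $A_1+A_2$, so both are present, and $X=\mathbb P(1,2,3)$.

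In each case $\mu$ is the class $\mathcal O(1)$, and the lemma follows.
\end{proof}

\begin{lemma}\label{eig}
Let $g\in G$ have an eigenvalue $\xi$ as above. Its order is $1,2,3,4$ or $6$, or $D=5$ and the order is $5$ or $10$. Suppose that $g$ preserves $L$.\\
a) For odd $p$, the order of $g$ on $\bar L_p$ is divisible by the part of the order of $\xi$ prime to $p$. An element of order $5$ is nontrivial on every $\bar L_p$.\\
b) If $\xi$ has order $3$ or $6$, a power of $g$ equals $r_\alpha r_\beta$ with $\alpha,\beta\in L$, $q(\alpha)=q(\beta)=1$ and $(\alpha,\beta)=-1$. This element has order $3$ on $\bar L_2$, and also on $\bar L_3$ if $3\nmid D$ or $L=L_{12}^+,L_{21}^+$. It does not exist for $L_{24}^-,L_{33}^-,L_{60}^-,L_{69}^-$.\\
c) Order $4$ does not occur for $L_5,L_{13},L_{28}^-,L_{60}^-,L_{69}^-$. If it occurs for odd $D$, then $g$ has order divisible by $4$ on $\bar L_2$. For $D=21$, such a $g$ is nontrivial on $L^\vee/L$.
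\end{lemma}
\begin{proof}
A characteristic polynomial $\Phi_8$, $\Phi_{12}$, $\Phi_3^2$, $\Phi_4^2$ or $\Phi_6^2$ would make the discriminant of $V$ a square. The polynomials $\Phi_5$ and $\Phi_{10}$ force $D=5$. This proves the first claim. In a), both $\xi$ and $\xi^{-1}$ are eigenvalues (with multiplicity two if they are equal), and $\bar L_p$ has dimension at least $3$. An element of order $5$ makes $L$ a free module over $\Z[e^{2\pi i/5}]$.

For orders $3,4,6$ the positive plane $\Pi$ of $\omega$ is rational, and $\Lambda=L\cap\Pi$ is $A_2(c)$ or $A_1^2(c)$. A power $g'$ of $g$ is trivial on $\Pi^\perp$ and has order $3$, respectively $2$, on $\Pi$. From $(1-g')L\subset\Lambda$ we get $(L,\Lambda)\subset c\Z$. So $L^\vee/L$ contains a subgroup $(\Z/c)^2$ on which $q$ takes values in $\frac1c\Z$. This forces $c=1$: the odd part of $L^\vee/L$ is cyclic, and for even $D$ its 2-part has rank two and contains an element of order $2$ with $q\equiv\pm\frac14$.

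b) Now $g'=r_\alpha r_\beta$, and $\Lambda$ embeds modulo $2$ in $\bar L_2$. It embeds modulo $3$ in $\bar L_3$ unless $L^\vee$ contains $(\alpha-\beta)/3$, which has $q=\frac13$. For $L_{12}^+$ and $L_{21}^+$, however, the elements of order $3$ in $L^\vee/L$ have $q\equiv-\frac13$. For $L_D^-$ we have $V=\langle1,-1,-1,d\rangle$. If this contains $\langle1,3\rangle$, then $\langle1,1,3,-d\rangle$ is isotropic, which fails over $\Q_3$ for $d\equiv6\pmod9$.

c) In the same way, $\langle1,1,1,-d\rangle$ is anisotropic for $d=7,15$. Let $D$ be odd. Then $g'=g^6$ is nontrivial modulo $2$. Also $\Lambda^\perp=M(-2)$, with $M$ integral of determinant $D$. The element $g$ interchanges two generators of $\Lambda^\vee/\Lambda$, so it acts on $M/2M$ with order two. Hence $M$ has a basis $y,gy$, with Gram matrix $\left(\begin{smallmatrix}a&b\\b&a\end{smallmatrix}\right)$ and $a^2-b^2=D$. The gluing requires $a\equiv1\pmod4$, which excludes $D=5,13$. For $D=21,69$ it forces $a-|b|=3$, and then the 3-part of $L^\vee/L$ is generated by a vector $(y\mp gy)/3$ with $q\equiv\frac13$. For $L_{69}^-$ the actual value is $-\frac13$. For $D=21$, the element $g$ acts with opposite signs on the 3-part and the 7-part.
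\end{proof}

For $D=5$ we also use Hirzebruch's theorem \cite{hi}, \cite[Ch.~VIII]{vdg}: the kernel of $G_5\to S_5$ has the algebra
\begin{equation}\label{hirz}
\C[x_0,\dots,x_4]/(\sigma_2,\sigma_4).
\end{equation}
Here the $x_i$ have weight $2$ and are permuted by $S_5$, the $\sigma_j$ are their elementary symmetric functions, and the cusps are the five coordinate points.

\begin{lemma}\label{free}
The 31 groups of theorem \ref{main} other than the groups $Q$ are free, with the weights stated.
\end{lemma}
\begin{proof}
In each case lemma \ref{list} gives $K=k_1+k_2+k_3+2$. Note that for $3\nmid D$ the element $r_\alpha r_\beta$ does not reduce into $A_4$, $D_4$, $B_3A_1$ or $B_4$. Indeed, on the image of $1-r_\alpha r_\beta$ in $\bar L_3$ the form $q$ takes the values $0,1$, while for elements of order $3$ of these groups it takes the values $0,-1$.

For the weights $(2,4,6)$, $(2,2,4)$, $(2,2,2)$, apply lemma \ref{crit} with $e=2$ to $G$, or to the full preimage of $\pm W$. Lemma \ref{eig} shows that $m$ divides $12$, $4$, $2$ respectively. Being free, these groups are generated by reflections.

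Next take the nine groups with weights $(1,1,2)$, together with $G_5[A_2]_5$, $G_{12}^+[A_2]_3$ and $(G_{28}^-)^r$. None contains $-1$. Either $-1\notin W$ at an odd prime, or $D=28,33,69$ and all reflections are trivial on the $p$-part of $L^\vee/L$ for $p=7,11,23$. Each group contains all reflections of a group containing $-1$, so it contains no $-r$. The last three have index at least $20,8,2$, so $P\le6$.

Lemma \ref{eig} gives $m\mid2$ for the nine groups and $m\mid6$ for the three, except that order $4$ remains to be excluded for $G_8[A_4]_3$. That group has no reflection of type $1$, so it lies in the group with weights $(2,2,6)$ obtained from $G_8$ by extraction at $F_1$. Now lemma \ref{crit} applies with $e=1$.

Lemma \ref{crit}c) also applies to two auxiliary groups. The first is generated by type $21$ in $G_{21}^-$; it is trivial on $L^\vee/L$ and has index at least $4$. The second is generated by types $1,5$ in $G_{5,3}$; it fixes an isotropic vector modulo $3$ and has index at least $20$ in $G_5$. Both are normal in $G$ and have weights $(1,2,3)$. The remaining mirrors have volume $2$, and each is the zero set of a generator by lemma \ref{sat}b). There is only one generator of weight one, so they are the zeros of a single generator of weight two. Hence $G^r$ has weights $(1,3,4)$.

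The kernel of $G_5\to W(H_3)$ has $K=5$ and $m=1$, so it has weights $(1,1,1)$. Chevalley's theorem then settles $G_5$ and $G_5[I_2(5)]_5$.

Let $a_1,a_2,a_3$ and $b_1,b_2$ be the elementary symmetric functions of three of the $x_i$ and of the other two. The invariants of $S_3\times S_2$ in (\ref{hirz}) are generated by $a_1,a_3,b_1,b_2$, with the relation $b_2^2=b_1(a_3-a_1b_2)$. Adjoining $\sqrt{b_1}$ and normalizing gives a polynomial ring with weights $(1,2,3)$, unramified in codimension one. It is the algebra of $G_5[A_2A_1]_2$.

Finally, the mirrors of $G_5$ are given by the discriminant of $X^5-\sigma_1X^4-\sigma_3X^2-\sigma_5$. Its factor $\sigma_5$ gives $F_1$. Put $\sigma_5=-c^2$, and adjoin to $\C[\sigma_1,c,\sigma_3]$ a root of
$$\tfrac4{27}(\sigma_1+s^2)^3+2cs+\sigma_3=0.$$
If $s$ is a double root and $X=\frac23(\sigma_1+s^2)$, then $c=-sX^2$, and substitution shows that $X$ is a double root of the quintic. So $\C[s,\sigma_1,c]$ is simply branched over $F_5$, with monodromy $S_6$. It is the algebra of a subgroup with weights $(1,2,5)$. Only $\Sigma_3$ has the composition factor $\Alt_6$, so this subgroup is $G_5[A_4]_3$.
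\end{proof}

\section*{Covers of degree three and four}

\begin{lemma}\label{q5}
Let $\Gamma\subset G_{5,n}$ be free, of index divisible by $3$, and without exceptional primes. Then $n=3$, and $\Gamma$ is conjugate to a subgroup of a certain free group $Q_5$ with weights $(1,1,2)$.
\end{lemma}
\begin{proof}
Assume $n=2$. Then $\Gamma$ lies in the preimage $H$ of $S_2\subset S_3$. The reflections of types $1,5$ in $H$ generate the normal subgroup $H_1=G_5[A_1^2]_2$. With $b=x_1+x_2$ and $b'=x_3+x_4$, the invariants of $S_2\times S_2$ in (\ref{hirz}) form the hypersurface $\delta^2=bb'(bb'-4x_0^2)$. The substitution
$$b=y^2,\quad b'=z^2,\quad 4x_0=u^2+v^2,\quad 2\delta=iyz(u^2-v^2)$$
embeds it in the ring of the quadric $uv=yz$. Both canonical modules are generated in degree $2$, so the extension is unramified in codimension one. The punctured cone over the quadric is simply connected, so its ring is $A(H_1)$.

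The curve $F_{10}$ has an equation $\alpha(u^2+v^2)+\beta(y^2+z^2)$, with $\alpha\beta\ne0$ because it misses the cusps. On the quadric this is either a smooth elliptic quartic or four lines. A fixed curve of an involution of $\mathbb P^3$ cannot span $\mathbb P^3$, so it is four lines. Thus each reflection of type $10$ in $H$ fixes a line, and preserves both rulings. The surface of $H^r$ therefore has Picard number two, contrary to lemma \ref{nec}c).

Assume $n=3$. The Frattini quotient of $I_3$ is given by $\left(\begin{smallmatrix}*&b\\3c&*\end{smallmatrix}\right)\mapsto(b,c)\in\F_9^2$. Let $\varepsilon$ be the fundamental unit, and let $i^2=-1$ in $\F_9$. The reflections with mirrors $z_1=z_2$, $z_1=\varepsilon^2z_2$ and $3z_1z_2=-1$ have types $1,5,15$ and act by
$$\sigma(b,c)=(\bar b,\bar c),\qquad\varphi(b,c)=(i\bar b,-i\bar c),\qquad\psi(b,c)=-(\bar c,\bar b).$$
Types $1$ and $5$ act by $\pm\sigma$ and $\pm\varphi$, each sign taking half of the volume. Type $15$ is a single class by the proof of lemma \ref{free}, and $\psi$ commutes with the action of $G$, so this type always acts by $\psi$.

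Type $1$ is also a single class of $G^r$, since $SL_2(\Z)$ is transitive on the four edges fixed by $\sigma$. Its equation is irreducible of weight $4$, so extraction gives a group $H$ with weights $(1,2,3)$. Let $\ell\ne0$ be an $\F_3$-linear form with $\ell\psi=\ell$ and $\ell\varphi=\pm\ell$. Up to sign there are two such forms, interchanged by $\sigma$. The form $\ell$ defines a surjection $H\to S_3$, and we let $Q_5$ be the preimage of $S_2$. Then $K(Q_5)=3+1+2=6$.

We check that $m(Q_5)\mid2$. The weights $(2,6,10)$ show that every element $r_\alpha r_\beta$ of lemma \ref{eig} is conjugate in $G_5$ to an element of order $3$ of $SL_2(\Z)$. If it lies in $\Gamma_0(3)$, then $b$ is a nonzero square in $\F_9$, and the trace and determinant give $bc=-1$. So $(b,c)$ is fixed by $\psi$ and is not an eigenvector of $\varphi$. Hence $\ell(b,c)\ne0$, and the element is not in $Q_5$. By lemma \ref{crit}b), $Q_5$ is free.

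Now $\hG\cap I_3$ has index $3$, so it is the kernel of a form $\ell'$ that $\Gamma$ preserves up to sign. As $\sigma$ and $\varphi$ anticommute, $\Gamma$ cannot contain both types $1$ and $5$. Since $K(\Gamma)\ge5$, it contains type $5$ and lies in $H$. The reflections acting by $-1$ on $\ell'$ keep at most a third of their volume. So type $5$ contributes at most $4$, and $K(\Gamma)\ge5$ forces $\ell'\psi=\ell'$.
\end{proof}

We record two consequences of lemma \ref{nec}d). First, in the four groups with weights $(2,4,6)$, each $F_N$ of volume at most $4$ is a single class. Indeed, each group has a mirror of volume at most $2$, and a factorization would give two more classes through the point where the first two generators vanish.

Second, in a group with weights $(2,2,4)$, call a class of volume one a \emph{line}, and a class whose equation is a generator of weight $4$ a \emph{section}. There are at most two lines. So a type of volume $2$ is a section as soon as there is a line of another type.

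For $d=2,6$ write $q=uv-z^2+dt^2$. The three nonzero vectors of the radical of $L/2L$ are distinguished by $q$ modulo $4$. So $G$ permutes the four linear forms $t+\alpha u+\beta v$ on $L/2L$, which gives a lift $\rho_0:G\to S_4$ of the reduction modulo $2$. The vector $\frac DNx$ lies in $2L$ if $4\nmid N$, and is congruent to $(0,0,0,1)$ if $N\equiv4\pmod8$. So the former types act trivially, the latter act as double transpositions, and $\rho_0$ is onto.

\begin{lemma}\label{q8}
Let $G=G_8$ or $G_{12}^-$, and put $E=G[A_1]_2$.\\
a) Each type is a single class in $G$. In $E$, each type of volume $3$ in $G$ splits into a line and a section, and the other types remain single classes.\\
b) For each $F_N$ of volume $3$ there is a surjection $G\to S_4$, lifting the reduction modulo $2$, under which exactly type $N$ acts by double transpositions. The reflections in the stabilizer of a point generate a free group with weights $(1,2,3)$. We denote these groups by $Q_8$, $Q_8'$ and $Q_{12}$.\\
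c) Every free subgroup of $G_{12}^-$ contains a reflection of type $3$.
\end{lemma}
\begin{proof}
For $G_{12}^-$, the group $E$ is conjugate to $G_{12}^+[A_1]_2$, since $1+\sqrt3$ has norm $-2$. So it has weights $(2,2,4)$ and two lines. One of them is $F_6$, and therefore $F_{12}$ is a section. The curve $F_3$ cannot split in a cubic extension, as its volume is prime to $3$. So the other line has type $2$.

For $G_8$, the stabilizer of a mirror of type $4$ centralizes a double transposition under $\rho_0$. It is therefore intransitive on $G/E$, and $F_4$ contains a line of $E$. Hence $F_8$ is a section. The prime over $2$ has the totally positive generator $2+\sqrt2$, so a similitude inverts the edge and normalizes $E$. It gives a second line, which must have type $2$.

In both cases, extraction at the section of transpositions shows that the kernel of $G\to S_3$ has weights $(2,2,2)$. The group $S_3$ acts on its generators as a reflection group, so the transpositions form one class of $G$.

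A type of volume $3$ has the equation $p_1p_2p_3$, where $p_1$ is its line and $p_2,p_3$ are the conjugates. If the $p_j$ were dependent, their common zero would be fixed by $S_3$, and would be a cusp by lemma \ref{nec}d). But the stabilizer of a cusp fixes a neighbour. Hence $A(G)=\C[p_1,p_2,p_3]^{S_3}$, and a) follows. The ring $\C[\sqrt{p_1},\sqrt{p_2},\sqrt{p_3}]$ defines a map $G\to W(B_3)=\{\pm1\}\times S_4$, and its invariants under $S_3$ give b).

For c), the equation of $F_3$ is irreducible of weight $8$, so it is $e_2^2-e_1e_3$ in suitable generators. A free subgroup without type $3$ would lie in the group whose algebra is $w^2=e_2^2-e_1e_3$. By (\ref{cl}), this contradicts lemma \ref{nec}c).
\end{proof}

\begin{lemma}\label{q24}
Let $G=G_{24}^-$, and let $a,c$ be the equations of $F_{12},F_8$. The elements of $G$ that fix $\sqrt a$ and fix a given point under $\rho_0$ form a free group $Q_{24}$ with weights $(1,1,2)$. In suitable generators $A(G)=\C[a,b,c]$ and $A(Q_{24})=\C[x,y,z]$, where
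\begin{equation}\label{nf}
a=x^2,\qquad b=z+y^2+xy,\qquad c=y^2z.
\end{equation}
Each type is a single class in $G$.
\end{lemma}
\begin{proof}
In $G$, the curves $F_2,F_{12}$ are lines and $F_6,F_8$ are sections. The group $Q_{24}$ has $K=6$ and contains neither $-1$ nor any $-r$. An element $g$ with eigenvalue $i$ fixes a point over the transversal intersection of the two lines. Exactly two mirrors pass through that point, so $g^2=-rr'$ with $r,r'$ of types $2,12$. Thus $\rho_0(g^2)$ is a double transposition, and $g\notin Q_{24}$. Lemmas \ref{eig}b) and \ref{crit}b) give freeness.

Half of $F_8$ remains a mirror in $Q_{24}$, so $c=y^2z$ with $y,z$ of weights $1,2$. If $z\in\C[x,y]$, then the branch curves $F_8,F_{24}$ have the form $c=\mathrm{const}\cdot a^2$. They meet $F_{12}$ at one point, which is impossible since $F_{12}$ misses the cusps. So $z$ is a generator. Modulo $a$, the remaining generator $b$ is a combination of $z,y^2,xy$. All three coefficients are nonzero, because the extension of $\C[x,b,c]$ is finite and has no intermediate field. This gives (\ref{nf}). Finally, $F_{24}$ is the image of the irreducible curve $2b=4y^2+3xy$.
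\end{proof}

For a profinite group $H$, let $O^2(H)$ be the closed subgroup generated by its Sylow subgroups for odd primes.

\begin{lemma}\label{two}
Let $H\subset G$ be the preimage of the groups $\pm W_p$ that define one of the groups of lemma \ref{free}, with $W_p=G(p)$ where no condition is imposed. Let $\Gamma\subset H$ be saturated. Suppose that $[H:\Gamma]$ is a power of $2$, and that $\Gamma(p)\supset O^2(W_p)$ for odd $p\nmid n$. Then $\Gamma=H^r$, or $\Gamma$ is conjugate to $Q_8$, $Q_8'$, $Q_{12}$ or $Q_{24}$.
\end{lemma}
\begin{proof}
Put $R=O^2(\widehat H)=\prod R_p$, with $R_p\subset\Sigma_p$. If $4\nmid P(H^r)$, or if $R\subset\hG$, then $\Gamma$ is subnormal in $H$ and lemma \ref{sat}c) applies.

Otherwise take a maximal subgroup of $\hG R$ containing $\hG$. Its index divides $8$ and is not $2$. It is not $8$ either, since a primitive group of degree $8$ has order divisible by $7$, which lemma \ref{large} excludes. So there is a map $\rho:\hG R\to S_4$ under which $\Gamma$ fixes a point, and $\rho(R_p)=\Alt_4$ for exactly one $p$.

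For odd $p$, the kernel of reduction on $R_p$ is a pro-$p$ group times a central group. So $\rho$ would factor through the reduction, and $\rho(\Gamma)$ would contain $\Alt_4$. (For $G_{5,3}$ the group $R_3$ is itself pro-3.) Hence $p=2$.

It follows that $\Sigma_2$ is solvable, that $H$ has no condition at $2$, and that $G$ is one of $G_{5,2}$, $G_8$, $G_{12}^\pm$, $G_{24}^-$, $G_{60}^-$. Since $S_4=\operatorname{Aut}(\Alt_4)$, the map $\rho$ extends to the normalizer $G'$ in $G$ of its kernel on $R_2$. It lifts the reduction modulo $2$. The index $[G:G']$ is a power of $2$, and $4[G:G']$ divides $P(G)/2$. So either $G'=G$, or $G'$ has index two and omits some classes of reflections. In the latter case their total volume is even, because $-1\in G'$.

If a class of $G$ lies in $G'$ and acts by transpositions, then half of its volume is not a mirror of the point stabilizer. By lemma \ref{nec}b), \emph{its volume is even}. Such a class exists, since $3$ divides the order of $\Gamma(2)$. This excludes $G_{12}^+$, and also $G_{60}^-$, where $G'=G$.

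For $G_{5,2}$, $G_8$ and $G_{12}^-$ we have $H=G$. So $3\mid P(\Gamma)$, and $K(\Gamma)\ge7$. For $G_{5,2}$ the class $F_1$ must be omitted, which leaves $K(\Gamma)\le2+\frac92$, a contradiction.

Three groups remain. Let $H_1\subset G$ map onto $S_3$, and let $E_1$ be the preimage of $S_2$ in $H_1$. Surjective lifts $H_1\to S_4$ correspond, up to conjugacy, to nonzero classes in $H^1(H_1,\F_2^2)$. By Shapiro's lemma,
$$\operatorname{Hom}(E_1,\F_2)=\operatorname{Hom}(H_1,\F_2)\oplus H^1(H_1,\F_2^2).$$
Call a lift \emph{unramified} if no reflection acts as a double transposition. Then its character of $E_1$ is trivial on reflections. So distinct unramified lifts give distinct elements of order two in the class group of $A(E_1)$.

Assume $G=G_8$ or $G_{12}^-$, and $G'=G$. For a free group with even weights, the dimension of $\operatorname{Hom}(\cdot,\F_2)$ is the number of classes of reflections. By lemma \ref{q8}a), $H^1(G,\F_2^2)$ has dimension $2$ or $1$ respectively. So the lifts are those of lemma \ref{q8}b) and, for $G_8$, their sum. The sum gives $K(\Gamma)\le5$. Hence, up to conjugacy, $\Gamma$ has index at most two in $Q_8$, $Q_8'$ or $Q_{12}$, and equals it by saturation.

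Assume next that $G'\ne G$ for these two groups. The transpositions lose volume $3$, so the omitted classes have volume at most $4$. For $G_8$ only $F_1$ can be omitted. Then $E\cap G'$ is free, so $\rho$ is ramified. Thus one of $F_2,F_4$, which are still single classes, is lost too, and $K(\Gamma)\le6$.

For $G_{12}^-$, lemma \ref{q8}c) shows that $F_2$ and $F_6$ are omitted. Extracting at both gives a group $H_1\supset\Gamma$ with weights $(1,3,4)$, and $K(\Gamma)\ge7$ makes $\rho$ unramified on $H_1$. The ring $A(E_1)$ is the hypersurface $w^2=p_1\cdot(p_2p_3)$, with class group $\Z/2$. So $\rho$ agrees on $H_1$ with the lift of lemma \ref{q8}b), contrary to $G'\ne G$.

Assume $G=G_{24}^-$. The equation of $F_{24}$ is irreducible and does not vanish at $a=b=0$. After completing the square it is $c_1^2-g(a,b)$, with $g$ not a square. By (\ref{cl}) and lemma \ref{nec}c), $\Gamma$ contains type $24$.

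Suppose $\Gamma$ also contains types $6$ and $8$. Let $H_1$ be the group with weights $(1,1,4)$ obtained by extraction at both lines. Then $H_1\subset G'$, and both $\rho$ and $\rho_0$ are unramified on it. The cubic resolvent of (\ref{nf}) is $T^2(T+b)=c(4T+a+4b)$. So $A(E_1)$ is a hypersurface $uv=a(a+4b)^2$, and by (\ref{cl}) its class group has cyclic torsion. Hence $\rho$ is conjugate to $\rho_0$, and $\Gamma$ to $Q_{24}$.

Suppose finally that $\Gamma$ omits type $6$ or $8$. Extraction at that type gives a group $H_2\supset\Gamma$ with weights $(2,2,2)$, and $[H_2:\pm\Gamma]\ge4$. So $\Gamma$ has weights $(1,1,1)$, and we get a map $\mathbb P^2\to\mathbb P^2$ by conics with primitive monodromy. No mirror of $H_2$ is a sextic, so the ramification cubic is reducible and contains a line $X=0$.

If the net restricts injectively to this line, a linear change of variables makes it even in $X$, which contradicts primitivity. Otherwise it contains $X^2$, and primitivity brings it to the form $(X^2,\ Y^2+2XZ,\ Z^2+2XY)$. The transpositions then lie over a tricuspidal quartic. This quartic is $F_{24}$, so the omitted type is $8$. The quartic determines the cover, because its six projective automorphisms lift. But $Q_{24}\cap H_2$, with algebra $\C[x,y,\sqrt z]$, is such a cover. So $\Gamma$ is conjugate to it and is not saturated.
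\end{proof}

\section*{The classification}

\subsection*{The proof of theorem \ref{main}}
\begin{proof}
The 36 groups are free by lemmas \ref{free}--\ref{q24}. Let $\Gamma\subset G$ be saturated. It suffices to place $\Gamma$ in one of these groups with index at most two, or to check the hypotheses of lemma \ref{two}. The first alternative holds whenever $\Gamma$ lies in a group with weights $(1,1,2)$. This settles $D=33,69$.

\emph{Assume $D=5$ and $\Gamma\subset G_5$.} At an exceptional prime, $\Gamma(p)$ lies in one of the following maximal reflection subgroups. The table gives the fractions $f_1,f_5$ of the two types that they keep.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|cc|ccc|ccc|}
\hline
$p$&\multicolumn{2}{c|}{2}&\multicolumn{3}{c|}{3}&\multicolumn{3}{c|}{5}\\
\hline
$W_p$&$A_3$&$A_2A_1$&$A_4$&$B_3A_1$&edge group&$I_2(5)$&$A_2$&$A_1^3$\\
$f_1$&$\frac35$&$\frac25$&$0$&$\frac15$&$\frac25$&1&1&1\\
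$f_5$&$\frac35$&$\frac25$&$\frac23$&$\frac7{15}$&$\frac25$&$\frac13$&$\frac15$&$\frac15$\\
\hline
\end{tabular}
\end{center}
At $p=3$ there are also groups $A_4$ and $B_3A_1$ with the two types interchanged. They give invariant curves of volume $\frac{10}3$ and $\frac73$, so they do not occur. We have $5\le K(\Gamma)\le5\prod f_1+15\prod f_5$. With two or more exceptional primes, this leaves only $[A_3]_2[A_4]_3$ and $[A_3]_2[I_2(5)]_5$, which have weights $(1,1,2)$. With no exceptional prime, lemma \ref{two} applies to $G_5$.

Let $p$ be the only exceptional prime. If $\Gamma$ fixes an edge at $p=2$ or $3$, it lies in $G_{5,p}$, which is treated below. Otherwise we can choose $W_p$ with $\Gamma(p)\supset O^2(W_p)$. Indeed, proper reflection subgroups of $A_4$, $I_2(5)$ and $A_2$ lie in other groups of the table, and for $A_2A_1$ and $B_3A_1$ the inclusion follows from $K(\Gamma)\ge5$.

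The odd part of $[H:\Gamma]$ is now a power of $p$ dividing $P(H)$. So it is trivial, and lemma \ref{two} applies, unless $W_5=I_2(5)$. In that case $\Gamma$ fixes an edge at $5$. If its reduction at the other end has order prime to $5$, we pass to that end and use $A_1^3$. Otherwise $\hG\cap I_5$ projects onto both coordinates of $\F_5^2$. Each reflection acts on these with opposite signs, so $\hG\supset I_5$ and the index is prime to $5$.

\emph{Assume $\Gamma\subset G_{5,n}$.} We may suppose that $\Gamma$ has no exceptional prime. For this it remains to consider groups containing type $5n$. The index is prime to $5$, so $5$ divides the order of $\Gamma(p)$ for $p=2,3,5$, $p\ne n$. The only possible exceptional images are then $I_2(5)$ and the two kinds of $A_4$. The first contains no reflection of type $5n$, since $\eta_5(5n)=-1$. An $A_4$ containing type $10$ omits type $5$, so $K(\Gamma)\le\frac{10}3$. Now lemma \ref{q5} applies if $3$ divides the index, and lemma \ref{two} applies if it does not.

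\emph{Assume $D=8$.} If $3$ is exceptional, then $\Gamma(3)=W(A_4)$, since the index is prime to $5$. As $K(\Gamma)\ge5$, this group comes from types $2,8$, and $\Gamma\subset G_8[A_4]_3$. Otherwise lemma \ref{two} applies to $G_8$ if $\Gamma(2)=S_3$, and to $G_8[A_1]_2$ if not.

\emph{Assume $D=13$.} Since $K(\Gamma)\ge5$, the group $\Gamma(3)$ contains more than half of the reflections of $W(D_4)$. So it equals $W(D_4)$, and lemma \ref{two} applies.

\emph{Assume $D=24$ or $60$.} The index is a power of $2$, so $\Gamma(3)$ contains $\Alt_4$ or equals $W(A_2)$. In the first case lemma \ref{two} applies. In the second, $\Gamma\subset G_{24}^-[A_2]_3$, while $D=60$ would give $K(\Gamma)\le4$.

\emph{Assume $D=28$.} The index in $G^r$ divides $6$, and we may suppose that $3$ divides it. The reductions modulo $2$ and $3$, with the map $W(F_4)\to S_3\times S_3$, give $G\to S_3^3$. Types $7,14,28$ act on $\F_3^3\subset S_3^3$ with signs $(+,-,+)$, $(+,+,-)$, $(-,-,+)$.

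The pro-3 kernel of reduction has chief factors of order $27$, so it acts trivially on $G/\pm\Gamma$. Hence the image of $\Gamma$ meets $\F_3^3$ in the kernel of a nonzero form $\ell$. A type is absent from $\Gamma$ unless $\ell$ is an eigenvector for it, and it keeps at most a third of its volume if the eigenvalue is $-1$. Only the first and third coordinates allow $K(\Gamma)\ge5$. So $\Gamma$ lies in $G[A_1]_2$ or $G[B_4]_3$.

\emph{Assume $D=12$ or $21$.} Suppose first that $\Gamma\subset G_D^-$. Then $3$ divides the order of $\Gamma(3)$. Otherwise $\Gamma(3)\subset W(B_2A_1)$, and $F_3$ contains an invariant curve of volume $\frac43$ or $\frac23$. If $\Gamma$ fixes a neighbour at $3$, or at $2$ when $D=12$, it is conjugate into $G_D^+$, because these primes have generators of negative norm. So in $G_D^-$ we may suppose that $\Gamma(3)\supset\Alt_4$, and that $\Gamma(2)=S_3$ if $D=12$.

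For $D=21$, lemma \ref{two} now applies to $G_{21}^-$ by (\ref{27}), or else to $G_{21}^+[A_1^3]_3$.

For $\Gamma\subset G_{12}^+$, choose $W_2\in\{S_3,A_1\}$ and $W_3\in\{B_3,A_2,B_2A_1\}$ with $O^2(W_p)\subset\Gamma(p)\subset W_p$. Each of the conditions $[A_1]_2$ and $[B_2A_1]_3$ has index $3$. So at most one of them holds, and if one does, lemma \ref{two} applies.

In the remaining cases, for both signs, we have maps $H\to S_3$ from the reductions at $2$ and at $3$. If $W_3=A_2$, there is a third map from the other end of the edge, whose stabilizer is $G_{12}^-$. The group $\Gamma$ maps onto each $S_3$, and the sign characters are pairwise distinct on $\Gamma$. Indeed, the prime $2$ is separated from the prime $3$ by type $6$ in $G_{12}^+$, and by type $3$ in $G_{12}^-$ (lemma \ref{q8}c)). The two ends of an edge are separated by every reflection.

So the image of $\Gamma$ contains $\F_3^2$, respectively $\F_3^3$. By lemma \ref{large}, together with (\ref{27}) or the Frattini quotient of $I_3$, the group $\hG$ contains a Sylow 3-subgroup of $\widehat H$. Lemma \ref{two} applies again.
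\end{proof}

\subsection*{The proof of theorem \ref{cor}}
\begin{proof}
Part a) is read from the table.

We first note that each group with weights $(2,4,6)$ has exactly one class of volume at most $2$. For $G_8$ and $G_{12}^-$ this is lemma \ref{q8}. For $G_{5,2}$ and $G_{12}^+$ only $F_5$ and $F_6$ are in question. A class in one of these keeps a third of its volume in $G_5[A_1^2]_2$ or $G_{12}^+[B_2A_1]_3$ respectively. All volumes there lie in $\frac14\Z$, so the volume of the class is divisible by $3$.

b) The group $G_5$ admits one extraction, at $F_1$, after which $F_5$ stays irreducible by the proof of lemma \ref{free}. Halving even weights in the other rows gives the triples listed, and also $(1,2,6)$, $(1,1,6)$ and $(1,1,5)$.

The first two would give a cover of degree $4$ or $8$ of the plane of the generators of weights $2,4$. This cover is branched only along one coordinate line, with index two, which is impossible. The weights $(1,1,5)$ would make an element of order $5$ act by a scalar on the tangent plane at its fixed point, since no mirror passes through that point. But the element has four distinct eigenvalues on $V$.

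Conversely, $(2,5,6)$ and $(1,1,1)$ occur in $G_5$. Extractions give $(2,2,6)$, $(2,3,4)$, $(2,2,3)$ from $G_8$, and $(1,4,6)$ from $G_{12}^-$. They give $(1,2,4)$, $(1,1,4)$, $(1,2,2)$ from $G_{24}^-$. Extraction at $F_6$ gives $(1,1,3)$ from $Q_{12}$.

c) The table has 14 groups with even weights. An extraction keeps the weights even only if it is made at a generator of weight $4$. This gives one group with weights $(2,2,6)$ from each of $G_{5,2}$, $G_8$ and $G_{12}^+$. It also gives one group with weights $(2,2,2)$ for each section of the four groups with weights $(2,2,4)$.

The group $G_8[A_1]_2$ has four sections, which the inversion of the edge interchanges in pairs. Extraction at type $8$ gives a group fixing three edges at $2$, while extraction at type $2$ gives a group fixing only one. So there are two classes.

The groups $G_{12}^+[A_1]_2$ and $G_{24}^-$ have two sections each, by lemmas \ref{q8} and \ref{q24}. The group $G_{12}^+[B_2A_1]_3$ has a line of type $12$ and three sections, of types $1,6,12$. Here $F_4$ does not split, because by strong approximation the stabilizer of one of its mirrors has image containing $\Alt_4$ modulo $3$. The total is $14+3+9=26$.

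To separate the remaining groups with the same field and weights, collect the mirrors according to the square class of $N$. A conjugating element is a multiple of a rational similitude, so the resulting partition of $K$ is an invariant. Its values are:
\begin{center}
\begin{tabular}{|c|c|l|}
\hline
$D$ & weights & partitions\\
\hline
5 & $2,2,2$ & $1+7$, \ $3+5$\\
12 & $2,4,6$ & $3+5+6$, \ $1+3+10$\\
12 & $2,2,4$ & $1+3+6$, \ $2+3+5$\\
12 & $2,2,2$ & $1+1+6$, \ $1+3+4$, \ $2+3+3$, \ $3+5$, \ $1+2+5$\\
24 & $2,2,2$ & $1+3+4$, \ $1+1+6$\\
\hline
\end{tabular}
\end{center}
They are distinct in each row.
\end{proof}

\section*{Conclusion}

Several groups of theorem \ref{main} are classical. The weights $(2,6,10)$ and $(2,5,6)$ for $D=5$ are due to Gundlach \cite{gun}, and the weights $(2,4,6)$ for $D=8$ can be found in \cite{mul}. Projective planes that are Hilbert modular surfaces for $D=5,8,12$ were studied in \cite{hi,kkn}.

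For $D=13$, van der Geer and Zagier \cite{gz} found generators of weights $2,4,6,6$ for $G_{13}$. This ring is not free, but it is the ring of invariants of a group of order three acting on the free algebra of $G_{13}[D_4]_3$. The group $G_{21}^+$ also has a free normal subgroup of index three. This explains the value $K=8$ found in \cite{st1} in both cases.

For the full groups, theorem \ref{main} says that $G_D^+$ is free exactly for $d=2,3,5$, which is the answer of \cite{st1} for the classical Hilbert modular group. The group $G_D^-$ is free exactly for $d=2,3,5,6,15$. For $d\not\equiv1\pmod4$, the Gram matrices written in \cite{st1} are those of $L_D^-$. If its statement is read for those lattices, the values $d=6$ and $d=15$ have to be added.

Different sequences of extractions can lead to conjugate groups. We have resolved these coincidences only in even weight.

\begin{thebibliography}{99}
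\bibitem{ai} H. Aoki, T. Ibukiyama, \emph{Simple graded rings of Siegel modular forms, differential operators and Borcherds products}, Internat. J. Math. 16 (2005).
\bibitem{bru} J. H. Bruinier, \emph{Two applications of the curve lemma for orthogonal groups}, Math. Nachr. 274--275 (2004).
\bibitem{buck} J. J. Buck, \emph{Elliptic Eisenstein series associated to ideals in real quadratic number fields}, arXiv:2303.17821.
\bibitem{fu} T. Fujita, \emph{Remarks on quasi-polarized varieties}, Nagoya Math. J. 115 (1989).
\bibitem{vdg} G. van der Geer, \emph{Hilbert modular surfaces}, Springer, 1988.
\bibitem{gz} G. van der Geer, D. Zagier, \emph{The Hilbert modular group for the field $\Q(\sqrt{13})$}, Invent. Math. 42 (1977).
\bibitem{gun} K.-B. Gundlach, \emph{Die Bestimmung der Funktionen zur Hilbertschen Modulgruppe des Zahlk\"orpers $\Q(\sqrt5)$}, Math. Ann. 152 (1963).
\bibitem{hw} F. Hidaka, K. Watanabe, \emph{Normal Gorenstein surfaces with ample anti-canonical divisor}, Tokyo J. Math. 4 (1981).
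\bibitem{hi} F. Hirzebruch, \emph{The ring of Hilbert modular forms for real quadratic fields of small discriminant}, Lecture Notes in Math. 627, Springer, 1977.
\bibitem{kkn} R. Kobayashi, K. Kushibiki, I. Naruki, \emph{Polygons and Hilbert modular groups}, T\^ohoku Math. J. 41 (1989).
\bibitem{lw} J. Li, H. Wang, \emph{Finiteness of strongly reflective modular forms}, arXiv:2611.16819.
\bibitem{mul} R. M\"uller, \emph{Hilbertsche Modulformen und Modulfunktionen zu $\Q(\sqrt8)$}, Math. Ann. 266 (1983).
\bibitem{se} J.-P. Serre, \emph{Le probl\`eme des groupes de congruence pour $SL_2$}, Ann. of Math. 92 (1970).
\bibitem{st1} E. Stuken, \emph{Nonfreeness of algebras of symmetric Hilbert modular forms of even weight for $\Q(\sqrt d)$ where $d>5$}, arXiv:1706.04006.
\bibitem{st2} E. Stuken, \emph{Free algebras of Hilbert automorphic forms}, Funct. Anal. Appl. 53 (2019).
\bibitem{wa} H. Wang, \emph{The classification of free algebras of orthogonal modular forms}, Compos. Math. 157 (2021).
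\end{thebibliography}

\end{document}
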